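# Ground states above the Joseph–Lundgren exponent: uniqueness, stability and a new threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study positive solutions of the energy-supercritical Gross–Pitaevskii equation with a harmonic trap, and of the supercritical Brezis–Nirenberg problem in a ball. For the trapped equation, uniqueness has been conjectured whenever $p\ge p_{JL}$. We prove it for both problems when also $p\ge3$, and we determine the whole solution set. The trapped ground states then satisfy the Vakhitov–Kolokolov stability condition. This settles the cubic case in every dimension $d\ge13$. We also show that the general conjecture is false: at $p=p_{JL}$, both problems have at least $c\sqrt d$ positive solutions with the same frequency. In the ball, the uniqueness threshold as $d\to\infty$ is $1+\frac{9}{2d}+o(\frac1d)$, whereas $p_{JL}=1+\frac4d+o(\frac1d)$.

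## 1. Introduction

Let $d\ge3$ and $p>p_S=\frac{d+2}{d-2}$. We consider

$$-\Delta u+\kappa|x|^2u=\omega u+u^p,\qquad u>0,\tag{1.1}$$

in two settings:

- **(GP)** $\kappa=1$, $x\in\mathbb R^d$, and $u\to0$ at infinity;
- **(BN)** $\kappa=0$, $|x|<1$, and $u=0$ on the boundary.

Let $\lambda_1$ be the first eigenvalue of $-\Delta+\kappa|x|^2$, so $\lambda_1=d$ for (GP). Put $r=|x|$ and

$$D=d-2,\qquad m=\frac2{p-1},\qquad a=D-2m>0,\qquad A=m(D-m).$$

The Joseph–Lundgren exponent is $p_{JL}=1+4/(d-4-2\sqrt{d-1})$ for $d\ge11$, and $\infty$ otherwise. The condition $p\ge p_{JL}$ is equivalent to $pA\le D^2/4$, and to $a^2\ge8(a+m)$. For $p=3$ it means $d\ge13$.

Classical solutions are called *regular*. They are radial [GNN, LN]. A *singular* solution is a radial solution away from the origin with $r^mu\to A^{m/2}$ as $r\to0$. The word "solution" covers both kinds. The linearized operator is

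$$L=-\Delta+\kappa r^2-\omega-pu^{p-1}.$$

The *Morse index* is the maximal dimension of a space of test functions, supported away from the origin, on which $L$ is negative definite. A solution is *nondegenerate* if $0$ is not a radial eigenvalue of the Friedrichs realization of $L$.

### Previous results

For (GP), Hadj Selem, Kikuchi and Wei [SKW] constructed a singular solution. For $p=3$, Bizoń, Ficek, Pelinovsky and Sobieszek [BFPS] constructed a solution with each amplitude $u(0)$. Under nondegeneracy assumptions they showed that, at large amplitude, the solution curve oscillates for $5\le d\le12$ and is monotone for $d\ge13$. They left open the uniqueness of the frequency for a given amplitude. They also disputed the proof in [SKW] that the singular solution is unique.

Pelinovsky and Sobieszek [PS] list both uniqueness questions as open. From numerical evidence they conjectured that the Morse index is one, and the ground state stable, for $p=3$ and $d\ge13$. Pelinovsky, Wei and Wu [PWW] proved that the cubic singular solution has index $\infty$ for $5\le d\le12$, index $1$ or $2$ for $13\le d\le15$, and index $1$ for $d\ge16$. Bahri and Hajaiej [BH] treated the oscillation for $p<p_{JL}$. Their Remark 1.1 conjectures monotonicity and uniqueness for all $p\ge p_{JL}$.

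For (BN), the singular solution is due to Merle and Peletier [MP]. Guo and Wei [GW] proved that the branch turns infinitely often if $p<p_{JL}$, and that the Morse index is finite if $p\ge p_{JL}$. They obtained index one and uniqueness for $d\ge12$ and sufficiently large $p$. Turning points at or above Joseph–Lundgren growth are known for other nonlinearities, of Gelfand type [M, K].

### New results

**Theorem A.** *Let $p\ge p_{JL}$ and $p\ge\min\{3,\frac{d+30}{d-2}\}$. For both (GP) and (BN):*

1. *There is exactly one singular solution $(\omega_\infty,u_\infty)$.*
2. *A regular solution $u_\omega$ exists if and only if $\omega_\infty<\omega<\lambda_1$, and it is unique. The map $\omega\mapsto u_\omega(0)$ is a decreasing homeomorphism onto $(0,\infty)$.*
3. *Every solution is nondegenerate and has Morse index one.*

**Theorem B.** *For (GP) with $p\ge\max\{3,p_{JL}\}$ and every $\omega\in(\omega_\infty,d)$, the operator $L$ is positive on $\{u_\omega\}^\perp$, and $\frac{d}{d\omega}\|u_\omega\|_{L^2}^2<0$.*

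These are the Vakhitov–Kolokolov conditions, so all these standing waves are spectrally stable.

**Theorem C.** *For (GP) with $p=3$ and any $d\ge5$, the singular solution is unique, and each amplitude $b=u(0)$ occurs for exactly one frequency $\omega(b)$. This function is continuous and tends to $\omega_\infty$ as $b\to\infty$.*

**Theorem D.** *There is an absolute constant $c>0$ such that the following holds for both problems and all $p\ge p_{JL}$. Every singular solution has Morse index at least*

$$\frac{c}{d\,(p-p_S)},$$

*and for some $\omega$ there are at least this many regular solutions. At $p=p_{JL}$ this bound is of order $\sqrt d$.*

**Theorem E.** *Let $\varepsilon>0$ and let $d$ be sufficiently large.*

1. *If $p_{JL}\le p\le1+(\frac92-\varepsilon)/d$, then for both problems every singular solution has index at least two, and uniqueness fails for some $\omega$.*
2. *If $p\ge1+(\frac92+\varepsilon)/d$, all conclusions of Theorem A hold for (BN).*

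We do not prove nonlinear orbital stability, which needs a suitable theory of the supercritical Cauchy problem. For (GP) we locate the asymptotic threshold for $d(p-1)$ only between $9/2$ and $32$.

The method is to divide the linearized equation by $u$ and differentiate it. The potential of the resulting equation is a Pohozaev function, and that function itself solves a damped nonlinear oscillator equation. Pohozaev functions are a classical tool for uniqueness; see [SW]. The spectral gap estimate in §5 uses the idea of Chen and Wang [CW]. The constant $9/2$ was suggested by the transition from a folded node to a folded focus in slow–fast systems [SzW], although no result on canards is used.

## 2. Preliminaries

Throughout, $t=\log r$, $s=r^2$, and a prime means $d/dt$. For a positive radial solution of the differential equation, define

$$v=-u'/u,\quad y=v-m,\quad W=su^{p-1},\quad Z=(p-1)W,\quad q=\omega s-\kappa s^2.$$

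Then

$$v'=v^2-Dv+W+q,\qquad Z'=-(p-1)yZ.\tag{2.1}$$

Define also

$$\rho=r^Du^2,\qquad \Pi=\rho Z,\qquad B=\Pi'/\Pi=d-(p+1)v=a-(p+1)y,$$

$$Q=\frac{(p+1)v'}Z=-\frac{B'}Z,\qquad Y=\frac{q'}Z.$$

Differentiating (2.1) gives

$$Q'+BQ=(p+1)(Y-y),\qquad Y'=(p-1)vY-8\kappa s^2/Z.\tag{2.2}$$

The first relation is equivalent to the Pohozaev identity

$$\big(\Pi(Q-1)\big)'=\Pi\big((p+1)Y-a\big).\tag{2.3}$$

### Shooting

Let $u(\cdot;b,\omega)$ be the radial solution with $u(0)=b$, where $u^p$ is extended as an odd function. The function $w=r^mu$ satisfies

$$w''+aw'-Aw+w^p+qw=0.$$

Together with $s'=2s$, this is an autonomous system. Its equilibrium $(w,w',s)=(A^{m/2},0,0)$ is hyperbolic, with a one-dimensional unstable manifold. So for each $\omega$ there is exactly one local singular solution, denoted $u(\cdot;\infty,\omega)$. Its $w$ is analytic in $(s,\omega)$, and

$$w=A^{m/2}\Big(1-\frac{\omega s}{2(2d-2-3m)}+O(s^2)\Big).\tag{2.4}$$

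The solution depends continuously on $(b,\omega)\in(0,\infty]\times\mathbb R$ in $C^1_{\rm loc}(0,\infty)$. To check this at $b=\infty$, let $E\ge0$ be $\frac12w'^2-\frac A2w^2+\frac{|w|^{p+1}}{p+1}$ minus its minimum value. For $s\le1$,

$$E'=-aw'^2-qww'\le Cs^2(1+E).$$

As $b\to\infty$, the function $b^{-1}u(b^{-1/m}r)$ converges to the positive entire Lane–Emden solution. For that solution $(w,w')\to(A^{m/2},0)$ at infinity [JL]. Hence there are $t_b\to-\infty$ with $E(t_b)\to0$ and $w>0$ up to $t_b$. Gronwall's inequality gives $E\le Cs^2+o(1)$ on $[t_b,0]$. So $u>0$ on a fixed small ball, and every limit is the local singular solution.

Let $\mathcal N$ be the set of $(b,\omega)$ for which $u$ vanishes inside the domain. For (BN), let $\mathcal P$ be the set for which $u>0$ on $(0,1]$. For (GP), let $\mathcal P$ be the set for which the decreasing function

$$\mathcal E=\tfrac12u_r^2+\tfrac12(\omega-r^2)u^2+\tfrac1{p+1}u^{p+1}$$

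becomes negative before $u$ vanishes. The sets $\mathcal N$ and $\mathcal P$ are open and disjoint.

The complement of $\mathcal N\cup\mathcal P$ is exactly the solution set. This is clear for (BN). For (GP), while $u>0$ and $\mathcal E\ge0$, every critical point of $u$ is a strict maximum, so $u_r<0$. If this lasts forever, then $u_r^2\ge(r^2-C)u^2$ for large $r$. Hence $u$, and by the equation $u_r$, have Gaussian decay. Conversely, a solution decays exponentially by the maximum principle, so $\mathcal E$ decreases to $0$.

Large $\omega$ belongs to $\mathcal N$ by Sturm comparison, and $\omega\le0$ belongs to $\mathcal P$ by (2.3). Therefore **every $b\in(0,\infty]$ is the amplitude of some solution**. Testing with the first eigenfunction shows that all solutions satisfy

$$0<\omega<\lambda_1,\qquad \omega\ge\lambda_1-b^{p-1}.\tag{2.5}$$

### Properties of solutions

When estimating an individual solution of (BN), we rescale it so that $\omega=d$, and call the new radius $R$. For (GP) we put $R=\infty$. In both cases $q\le d\,s$.

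**Lemma 1.** *Every solution has the following properties.*

1. *$v\ge s$ and $\omega\ge\sqrt{d^2-4(m+1)^2}$.*
2. *For (GP), $v/s$ is nonincreasing.*
3. *$Y'>0$ for (BN). For (GP), $Y'$ changes sign at most once, from positive to negative.*
4. *If $Q(t_0)>1$, then $Q>1$ after $t_0$. Moreover $Q>1$ near the boundary for (BN), and on $s\ge\omega/2$ for (GP).*

*Proof.* (1) The function $r^Due^{-s/2}(s-v)$ tends to $0$ at the origin. Its derivative has the sign of $d-\omega-u^{p-1}-(1-\kappa)s$. For (BN) this is negative. For (GP) it is increasing, and the function also tends to $0$ at infinity. In both cases $v\ge s$.

The bound on $\omega$ is trivial for (BN). For (GP), let $k=d/(2m+2)>1$. The energy and Pohozaev identities give

$$\omega\|u\|_2^2=(1-k^{-1})\|\nabla u\|_2^2+(1+k^{-1})\|ru\|_2^2.$$

Now use $\|\nabla u\|_2\|ru\|_2\ge\frac d2\|u\|_2^2$.

(2) For $g=v/s$, equation (2.1) gives

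$$(s\rho g')'=s^2\rho g\,\big[2(g-1/g)-(p-1)u^{p-1}\big].$$

On a maximal interval where $g'>0$, the bracket is strictly increasing. But $s\rho g'$ is positive there and tends to $0$ at both ends, whether finite or infinite. This is impossible.

(3) By (2.2), $Y'$ has the sign of $(p-1)(v/s)(\omega-2\kappa s)-4\kappa$. Apply (2).

(4) The function $\Pi(Q-1)$ tends to $0$ at the origin. By (2.3) and (3), its derivative is positive exactly on an interval. For (BN) this interval reaches the boundary, where $Q\to\infty$. For (GP) the function is strictly decreasing on $s\ge\omega/2$ and tends to $0$. The claims follow. ∎

## 3. The differentiated linearized equation

We have

$$\big(L+(d-1)r^{-2}\big)(-u_r)=2\kappa ru,\qquad -u_r>0.\tag{3.1}$$

So nonradial modes do not contribute to the Morse index. For radial functions define

$$\mathcal Lg=-\frac su L(ug)=g''+(D-2v)g'+Zg,\qquad \mathcal Mh=h''+Bh'+Z(1-Q)h.$$

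If $h=g'/Z$, then $h'+Bh=\mathcal Lg/Z-g$. Differentiating this identity and (2.2) gives

$$\mathcal M(g'/Z)=(\mathcal Lg/Z)',\qquad \mathcal MQ=(p+1)Y'.\tag{3.2}$$

For a regular solution let $\phi=\partial_bu$. For a singular solution with $p\ge p_{JL}$, let $\phi=r^{-\nu}(1+O(s))$ be the Frobenius solution of $L\phi=0$, where

$$\nu=D/2-\sqrt{D^2/4-pA}\in(m,D/2].$$

By Sturm oscillation theory, the Morse index is the number of zeros of $\phi$ in $(0,R)$. Degeneracy means that $\phi$ satisfies the boundary condition at $R$. Put

$$\eta=\phi/u,\qquad \chi=-\eta'/Z,\qquad \xi=\Pi\chi=-\rho\eta'.$$

Then $\mathcal M\chi=0$ and $\xi(t)=\int_{-\infty}^t\Pi\eta$. In particular, $\chi>0$ up to and including the first zero of $\phi$. If $h$ and $h'$ are bounded near $t=-\infty$, then

$$\Pi(h'\chi-h\chi')=\int_{-\infty}^t\xi\,\mathcal Mh.\tag{3.3}$$

Finally, $\zeta=\Pi^{1/2}\chi$ satisfies

$$\zeta''=\big(\tfrac14B^2+\tfrac12ZQ-Z\big)\zeta.\tag{3.4}$$

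**Lemma 2.** *If $\chi$ has at least $k\ge0$ zeros, then $\phi$ has at least $k+1$ zeros.*

*Proof.* By Rolle's theorem, $\eta=\xi'/\Pi$ vanishes before the first zero of $\xi$ and between consecutive zeros. Let $t_0$ be the $k$-th zero, or $-\infty$ if $k=0$. If $\eta$ had no zero after $t_0$, then $|\xi|$ would increase there, and eventually $|\eta|'\le-c/\rho$. This is impossible, because $1/\rho$ is not integrable at the right endpoint. ∎

Let $\psi=\partial_\omega u(\cdot;b,\omega)$, so that $L\psi=u$. Say that a function $f$ *escapes* if $f(R)<0$ for (BN), or if $f<0$ and $f_r<0$ at arbitrarily large radii for (GP).

For $f=\phi$ or $f=\psi$, put $g=-f/u$ and $h=g'/Z$. Then $\mathcal Lg$ equals $0$ or $s$, respectively. Since $s/Z$ is increasing, $\mathcal Mh\ge0$. For $f=\phi$ we have $h=\chi$. For $f=\psi$, the function $g$ is a positive multiple of $s$ to leading order at the origin. So $h$ is positive there, and $h,h'$ are bounded.

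**Lemma 3.** *Suppose $h>0$ on $(-\infty,t_0]$, $h'(t_0)>0$ and $Q(t_0)>1$. Then $h,h'>0$ after $t_0$, and $f$ escapes.*

*Proof.* We have $(\Pi h')'\ge\Pi Z(Q-1)h$. By Lemma 1(4), $h>0$ and $\Pi h'\ge c>0$ after $t_0$. Thus $g$ is increasing. It is eventually positive, by Lemma 2 if $f=\phi$. So $f<0$ near $R$. Put

$$J=\Pi h=r^{d-1}(u_rf-uf_r).$$

Then $\Pi h'=J'-BJ$ and $J'=\rho(\mathcal Lg-Zg)$. Suppose $f$ does not escape.

For (BN), $f(R)=0$. Then $J'=O((R-r)^2)$, $J=O((R-r)^3)$ and $B=O((R-r)^{-1})$.

For (GP), $f_r\ge0$ and $\Delta f<0$ for large $r$, so $f$ and $r^{d-1}f_r$ are bounded at infinity. Then $J$ and $J'$ have Gaussian decay, while $B=O(s)$.

In both cases $\Pi h'\to0$, a contradiction. ∎

Call a solution **good** if there is $t_0$ such that $\chi>0$ on $(-\infty,t_0]$ and $\chi'(t_0)>0$.

**Proposition 4.** *If $\psi$ escapes for every solution, then each $b\in(0,\infty]$ has a unique frequency $\omega(b)$, continuous in $b$. If $p\ge p_{JL}$ and every solution is good, all conclusions of Theorem A hold.*

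*Proof.* Suppose the derivative $f$ of $u$ in one of the two parameters escapes. We claim that a small increase of that parameter leads into $\mathcal N$, and a small decrease into $\mathcal P$. This is immediate for (BN).

For (GP), choose $r_1$ with $f(r_1),f_r(r_1)<0$ and $r_1^2>\omega+1+p(2u(r_1))^{p-1}$. If $(\tilde\omega,\tilde u)$ is the perturbed solution, then $\delta=\tilde u-u$ satisfies

$$\Delta\delta=(r^2-\tilde\omega-V)\delta-(\tilde\omega-\omega)u,\qquad 0\le V\le p\max(u,\tilde u)^{p-1}.$$

After an increase, $\delta,\delta_r<0$ at $r_1$. This persists while $\tilde u>0$, so $\tilde u$ vanishes. After a decrease, $\delta,\delta_r>0$ persists while $\tilde u$ decreases, so $\tilde u$ cannot decrease to zero. This proves the claim.

On a coordinate line in that parameter, the solution set is therefore closed and discrete. The interval between two consecutive solutions would meet both $\mathcal N$ and $\mathcal P$ and be covered by them, contradicting connectedness. So the line contains at most one solution. For $f=\psi$ this gives the uniqueness of $\omega(b)$. Continuity follows because the solution set is closed and $\omega$ is bounded.

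Now let $u$ be good. Formula (3.3) with $h=1$ reads $\Pi\chi'=\int\xi Z(Q-1)$. So $Q>1$ somewhere before $t_0$, and hence at $t_0$. By Lemma 3, $\chi>0$ everywhere and $\phi$ escapes. Thus $\eta$ is strictly decreasing, the index is one, and $u$ is nondegenerate.

For $f=\psi$, formula (3.3) shows that $h/\chi$ is increasing. So $h>0$ and $h'(t_0)>0$, and $\psi$ escapes too.

If all solutions are good, $\omega(b)$ is consequently continuous on $(0,\infty]$ and injective on $(0,\infty)$. By (2.5), it decreases strictly from $\lambda_1$ to $\omega_\infty=\omega(\infty)$. ∎

The next criterion needs information only on a bounded range of radii. Put $\sigma=-\eta'/\eta$, so that $-\phi'/\phi=v+\sigma$.

**Lemma 5.** *If $\phi>0$ up to and including $t_0$, and $\sigma\le(p-1)s$ at $t_0$, then $u$ is good.*

*Proof.* Otherwise $\chi$ is nonincreasing up to the first zero $t_1$ of $\eta$. Since $v\ge s$, the function $u^{p-1}e^{(p-1)s/2}$ is nonincreasing. Hence

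$$\eta(t_0)=\int_{t_0}^{t_1}Z\chi\,dt\le\chi(t_0)\int_{t_0}^{t_1}Z\,dt<\frac{\chi Z}{(p-1)s}\Big|_{t_0}=\frac{-\eta'}{(p-1)s}\Big|_{t_0}.$$

This contradicts the hypothesis. ∎

## 4. Proof of Theorem A

**Lemma 6.** *Let $p\ge p_{JL}$, $\gamma\ge0$ and $S>0$. Let $\beta$ be a $C^1$ function equal to a constant $\beta_0\le D/2$ for small $s$. Suppose that on $0\le s\le S$,*

$$\omega>G(s):=m\gamma(d-2m)+\kappa s+A\,\frac{1-e^{-\gamma s}}s,\tag{4.1}$$

$$\beta'+\beta(D-\beta)\ge pAe^{-\gamma s}+d\,s.\tag{4.2}$$

*Then $S<R^2$, and on $0<s\le S$ we have $W\le Ae^{-\gamma s}$, $\phi>0$ and $v+\sigma\le\beta$.*

*Proof.* Work on $s\le S$, $r<R$. Put

$$\mathcal Tf=f''+Df'+(pAe^{-\gamma s}+d\,s)f,\qquad\Theta=\exp\Big(-\int\beta\,dt\Big).$$

By (4.2), $\mathcal T\Theta\le0$. Suppose $f>0$ near the origin, $\mathcal Tf\ge0$ wherever $f>0$, and $r^D(f'\Theta-f\Theta')\to0$ at the origin. Then this Wronskian stays nonnegative, so $f/\Theta$ is positive and nondecreasing.

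Let $\bar u=A^{m/2}r^{-m}e^{-m\gamma s/2}$. Direct calculation gives

$$\bar u''+D\bar u'+q\bar u+s\bar u^p\ge s(\omega-G)\bar u\ge0.$$

By convexity, $f=\bar u-u$ satisfies $\mathcal Tf\ge0$ where it is positive. It is positive near the origin; for singular $u$ this follows from (2.4) and $\omega>G(0)=m\gamma(2d-2-3m)$. The Wronskian is $O(r^{D-m-\beta_0})$, which tends to $0$. Hence $u<\bar u$, which is the bound on $W$.

Now take $f=\phi$. In the singular case the Wronskian is a multiple of $r^{D-\nu-\beta_0}(\beta_0-\nu+o(1))$. This tends to $0$ because $\nu,\beta_0\le D/2$. So $\phi>0$ and $-\phi'/\phi\le\beta$. Since $\phi$ has a zero in $(0,R)$, we get $S<R^2$. ∎

The hypotheses of Theorem A fall into four cases. In each we take $S=2\mu$, $\gamma=c/\mu$ and $z=s/\mu$, with the following parameters.

| Case | Range | $\mu$ | $c$ | $\beta_0$ |
|---|---|---|---|---|
| (a) | $d=11,12$ | $D^2/120$ | $4/7$ | $D/2$ |
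| (b) | $d=13,14$, $m\le1$ | $1$ | $4/7$ | $5$ |
| (c) | $d\ge15$, $m\le1$ | $1$ | $1/2$ | $5$ |
| (d) | $1<m\le D/16$ | $m$ | $1/2$ | $D/3$ |

In case (a), $p\ge p_{JL}$ gives $m<0.34$ for $d=11$ and $m<0.69$ for $d=12$. Hence $m\le\frac78\mu$ and $p\mu\ge3$.

**Verification of (4.1).** The function $G$ is convex, so it suffices to check the endpoints. In cases (a), (c) and (d) we have $m\gamma\le\frac12$ and $m\le\mu\le d/14$. Lemma 1 gives $\omega\ge d-1-m$. On the other hand,

$$G(0)\le d-1-\tfrac32m,\qquad G(S)\le\tfrac d2-m+\tfrac d7+0.32D<d-1-m.$$

In case (b), $G(0)\le\frac47(2d-5)$ and $G(2)\le\frac47D+2+0.341(d-3)$. Both are at most $12<\sqrt{153}$ if $d=13$, and at most $13.2<\sqrt{180}$ if $d=14$. Lemma 1 gives $\omega\ge\sqrt{d^2-16}$, so (4.1) holds.

**Cases (a)–(c).** Let $\beta=\beta_0$ for $z\le1$, and $\beta=\beta_0+3(z-1-\log z)$ for $1\le z\le2$. Then

$$\beta'=6(z-1)_+,\qquad 0\le\beta-\beta_0\le(z-1)_+.$$

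By convexity and evaluation at $z=0,1,2$, we have on $[0,2]$

$$30e^{-4z/7}+13z\le30+6(z-1)_+,\qquad 36e^{-z/2}+15z\le40+6(z-1)_+.\tag{4.3}$$

In (b) and (c), $pA\le3(d-3)$ and $\beta(D-\beta)\ge5(d-7)$. So (4.3) proves (4.2) for $d=13$ and $d=15$. The larger dimensions follow from $3e^{-cz}+z\le5$.

In (a), $pA\le30\mu$ and $\mu\le5/6$. By (4.3), the right side of (4.2) is at most $30\mu+5(z-1)_+$. The left side equals $6(z-1)_++30\mu-(\beta-\beta_0)^2$, which is at least as large.

Lemma 6 now gives $v+\sigma\le6\le pS$ at $s=S$. Since $v\ge s$, Lemma 5 shows that $u$ is good.

**Case (d).** Take $\beta\equiv D/3$. Here $D\ge16$, $pA\le\frac3{16}D^2$ and $d\,S\le\frac9{64}D^2$. Inequality (4.2) follows by convexity from $\frac3{16}<\frac29$ and $\frac3{16e}+\frac9{64}<\frac29$. Lemma 6 gives, for $s\le2m$,

$$\sigma'=-\sigma(D-2v-\sigma)+Z\le-\tfrac D3\sigma+2De^{-s/2m}.$$

The function $10e^{-s/2m}$ satisfies the reverse inequality, because $10(D/3-2)\ge2D$. Since $\sigma$ is bounded near $t=-\infty$, comparison gives $\sigma\le10/e<4=(p-1)S$ at $s=S$. Lemma 5 applies again.

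Every solution is therefore good, and Proposition 4 proves Theorem A. ∎

## 5. Proof of Theorem B

We are in case (a), (b) or (c). Let $E_1<E_2$ be the first two radial eigenvalues of $L$. We show that $E_1\ge-1$ and $E_2\ge1$.

**Step 1: a global bound.** Lemma 6, $v\ge s$ and $m\le\mu$ give $W\le A\Phi_c(z)$, where

$$\Phi_c(z)=e^{-cz}\quad(z\le2),\qquad\Phi_c(z)=\tfrac z2e^{2-2c-z}\quad(z\ge2).$$

Let $\theta=2/(z+2)$. Then $\Phi_c\le\theta$ and $\theta'=-2\theta(1-\theta)$. We claim that

$$N(z):=30\theta+15\theta(1-\theta)-20(1-\theta)+z\ge30\Phi_{4/7}(z).\tag{5.1}$$

Write $N=P/(z+2)^2$ with $P=z^3-16z^2+54z+120$. For $z\le2$, use $e^{4z/7}\ge(49+28z+8z^2)/49$ and the identity

$$(49+28z+8z^2)P-1470(z+2)^2=z\big[22+(2-z)(52+135z+84z^2-8z^3)\big]\ge0.$$

For $z\ge2$ we need $P\ge15z(z+2)^2e^{6/7-z}$. The right side is decreasing, and the following bounds finish the proof of (5.1).

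| Interval | $[2,3]$ | $[3,4]$ | $[4,5]$ | $[5,6]$ | $[6,\infty)$ |
|---|---|---|---|---|---|
| $P\ge$ | 165 | 144 | 115 | 84 | 37 |
| right side $\le$ | 154 | 133 | 94 | 59 | 34 |

**Step 2: $E_1\ge-1$.** Let $X=\beta_0\theta$ and $K=\beta_0(D-\beta_0)\ge30\mu$. Define $\Psi>0$ by $-\Psi'/\Psi=s+X$. Since $\beta_0(\beta_0-2)\ge15\mu$ and $\beta_0\le5$,

$$\begin{aligned}\frac s\Psi(-\Delta+r^2-d+1)\Psi&=X'+(D-2s)X-X^2+s\\&=K\theta+\beta_0(\beta_0-2)\theta(1-\theta)-4\mu\beta_0(1-\theta)+\mu z\\&\ge\mu N+(K-30\mu)\theta.\end{aligned}$$

In (a) and (b) this is at least $K\Phi_{4/7}\ge pW$. In (c) we use $30\Phi_{4/7}\ge30e^{-1/7}\Phi_{1/2}\ge26\Phi_{1/2}$ and $26+5(d-13)\ge3(d-3)$, and again obtain at least $pW$. Since $\omega<d$, we conclude that $(L+1)\Psi\ge0$.

An operator with a positive supersolution is nonnegative, and the origin has zero capacity. So $E_1\ge-1$.

**Step 3: $E_2\ge1$.** Put $j=1-\theta$ and $\ell=1+j(1-j)$. Choose an increasing function $g$ with $g''=(2-\ell)g'$. Then

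$$L(\Psi g)=gL\Psi+\Psi\Lambda,\qquad\Lambda=\frac{g'}s(\ell-d+2s+2X).$$

Differentiation gives $(\Lambda-2g)'=Ig'/s$, where

$$I=\ell'+2X'+2s+\ell(d-2X-2s-\ell).$$

We have $D-2X\ge2\beta_0j$, $s\theta=2\mu j$, $\mu\le1$ and $9\le2\beta_0\le10$. These give

$$I\ge1+2\beta_0j(2j-1)+j(1-j)(2+4j)-4j^2.$$

The right side is at least $(1-4j)^2$ if $j\le\frac12$, and at least $(1-3j)(1-4j)$ if $j\ge\frac12$. So $I\ge0$.

The function $\Lambda$ is negative near $0$ and positive near infinity. Choose a zero $r_0$ of $\Lambda$ and normalize $g(r_0)=0$. Then $(\Lambda-2g)g\ge0$. Thus $\Psi|g|$ is a positive supersolution of $L-1$ on each side of $r_0$. Hence $L\ge1$ on the radial functions vanishing at $r_0$. This space has codimension one, so $E_2\ge1$.

**Step 4.** Let $f\perp u$ be radial with $\|f\|_2=1$. The min–max principle for sums of eigenvalues gives

$$\langle Lf,f\rangle+\frac{\langle Lu,u\rangle}{\|u\|_2^2}\ge E_1+E_2\ge0.$$

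Since $Lu=-(p-1)u^p$, we get $\langle Lf,f\rangle>0$. Positivity on nonradial modes follows from (3.1).

By nondegeneracy and the implicit function theorem, $u_\omega$ is $C^1$ in $\omega$ with values in $L^2\cap C_0$, and $L\partial_\omega u_\omega=u$. Write $\partial_\omega u_\omega=f+ku$ with $f\perp u$. Then $f\ne0$, and

$$0<\langle Lf,f\rangle=-k\|u\|_2^2+k^2\langle Lu,u\rangle.$$

Therefore $k<0$, which is the slope condition. ∎

## 6. Proof of Theorem C

Let $p=3$ and $d\ge5$. By Proposition 4 it suffices to show that $\psi$ escapes for every solution. Put $g=-\psi/u$ and $U=2u^2g$. The equation $\mathcal Lg=s$ becomes

$$U''+\Gamma U'+KU=2W,\qquad\Gamma=D+2v,\qquad K=2(v^2+2W+q).$$

We claim that $U\le1$ on $s\le\omega$.

In this range $q\ge0$, so $K\ge4W$. Lemma 1(2) gives $v'\le2v$, that is, $v^2+W+q\le d\,v$. Using $d\ge5$, we obtain

$$K\le4d\,v-2v^2\le\tfrac34\Gamma^2,\qquad\Gamma'\ge-2v(D-v)\ge-\tfrac16\Gamma^2.$$

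Use the new time $\frac56\int\Gamma\,dt$, with derivatives denoted by dots. Then

$$\ddot U+c_1\dot U=k(U_e-U),\qquad c_1\ge1,\quad0<k\le\tfrac98,\quad0\le U_e\le\tfrac12.\tag{6.1}$$

Define $\varphi\ge0$ on $[-\frac12,1]$ as follows. For $U\ge\frac12$ let $\varphi=1-U$. For $X=\frac12-U\in[0,1]$ let

$$\varphi^2=\min\{\tfrac98,\tfrac14+X\}-\tfrac98X^2.$$

Note that $\varphi\ge\frac12$ for $0\le X\le\frac78$. While $U$ is increasing,

$$\frac{d}{dU}\dot U^2\le-2\dot U+\tfrac94(\tfrac12-U)_+,\qquad\frac{d}{dU}\varphi^2\ge-2\varphi+\tfrac94(\tfrac12-U)_+.$$

So the inequality $\dot U\le\varphi(U)$ is preserved. The conditions in (6.1) are symmetric under $U\mapsto\frac12-U$. Therefore the region

$$-\tfrac12\le U\le1,\qquad-\varphi(\tfrac12-U)\le\dot U\le\varphi(U)$$

is positively invariant. As $r\to0$, the pair $(U,\dot U)$ tends to $(0,0)$ for regular solutions, and to $(\frac{d-3}{2d-5},0)$ for singular ones. Both are interior points. This proves the claim.

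For $h=g'/Z$ we now have $(\Pi h)'=\rho s(1-U)\ge0$ on $s\le\omega$. So $h>0$ and $h'\ge-Bh$ there. At $s=\omega$, Lemma 1 gives $Q>1$ and $B\le d-4\omega<0$. By Lemma 3, $\psi$ escapes. ∎

## 7. From Morse index to multiplicity

**Proposition 7.** *If every singular solution has Morse index at least $k$, then for some $\omega$ there are at least $k$ regular solutions.*

*Proof.* Take regular solutions with amplitudes tending to infinity. By §2, a subsequence converges locally uniformly away from the origin to a singular solution. So some regular solution $(\omega,u_0)$ has index at least $k$. Let $b_0=u_0(0)$.

Let $f$ be the convex $C^1$ function that equals $u_+^p$ for $u\le b_0$ and is affine for $u\ge b_0$. For $0\le b\le b_0$, let $U_b$ solve the radial initial value problem with frequency $\omega$, nonlinearity $f$ and $U_b(0)=b$. On radial functions consider

$$H_b=-\Delta+\kappa r^2-\omega-\int_0^1f'\big(\vartheta U_b+(1-\vartheta)u_0\big)\,d\vartheta.$$

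The last term is uniformly bounded and depends continuously on $b$, locally uniformly in $r$. The form domain embeds compactly in $L^2$. So the eigenvalues $E_1(b)<E_2(b)<\cdots$ are continuous in $b$.

At $b=0$ we have $H_0u_0=0$, so $E_2(0)>0$. At $b=b_0$ we have $H_{b_0}=L$, so $E_k(b_0)<0$. Hence for $2\le j\le k$ there are $b_j\in(0,b_0)$ with $E_j(b_j)=0$. They are distinct because the eigenvalues are simple.

The function $U_b-u_0$ is regular at the origin and solves the differential equation $H_b(U_b-u_0)=0$. At $b=b_j$ it is therefore an eigenfunction, and $U_{b_j}$ satisfies the boundary condition. It is positive because $f\ge0$ and $\omega<\lambda_1$. It is decreasing, by superharmonicity for (BN) and by the energy argument of §2 for (GP). So $U_{b_j}\le b_0$, and it solves (1.1). ∎

For $p<p_{JL}$, singular solutions have infinite index because Hardy's constant is sharp. Together with Theorem A, this shows that **for supercritical $p\ge3$, uniqueness holds at every frequency if and only if $p\ge p_{JL}$.**

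## 8. Failure of uniqueness above $p_{JL}$

In this section $u$ is a singular solution and $p\ge p_{JL}$. By (2.4), $y$, $Q$ and $Q'$ tend to $0$ at the origin, $Z$ tends to $2(a+m)$, and $Q>0$ for small $r$. Equation (3.2) reads

$$Q''+BQ'+ZQ(1-Q)=ZF,\qquad F=(p+1)Y'/Z.\tag{8.1}$$

If the force $F$ is small, $Q$ stays small. Then $B$ approaches zero slowly, and (3.4) oscillates. We will also use that the value of $q$ at $s$ equals the value of $q'$ at $s/2$.

### Proof of Theorem D

Put $\alpha=a/m=\frac D2(p-p_S)$. By Proposition 7 it suffices to show that the index is at least $c/\alpha$. The index is always at least one, so we may assume that $\alpha$ is below a small absolute constant. From $a^2\ge8m$ we get $m\ge8/\alpha^2$ and $\sqrt m\le a$. Below, $c$ and $C$ are absolute constants.

Let $(-\infty,T)$ be the maximal interval on which

$$|Q|<\tfrac14,\qquad-\tfrac m4<y<\frac{2a}{3p+1},\qquad\omega s<7am.\tag{8.2}$$

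The point $T$ lies inside the domain, since $v\to\infty$ at $R$. By Lemma 1(4), $\kappa s\le\omega/2$ on this interval. So $Y\ge0$, and $q$ and its first three derivatives are bounded by $C\omega s$.

Equation (2.1) can be written

$$W\Big(1-\frac{p-1}{p+1}Q\Big)=A+y(a-y)-q.$$

Hence $m\le Z\le3m$. Also $|Z'|+|Z''|\le CZ$. It follows that $|F|+|F'|\le C\omega s/m^2$, and so $\int_{-\infty}^T|F'|\le C\alpha$.

By (8.1) and the upper bound on $y$,

$$\Big(\frac{Q'^2}{2Z}+\frac{Q^2}2-\frac{Q^3}3-FQ\Big)'=-\Big(a-\frac{3p+1}2y\Big)\frac{Q'^2}Z-F'Q\le|F'||Q|.$$

Integration gives $\frac{Q'^2}{2Z}+\frac{Q^2}3\le C\alpha\sup|Q|$. Therefore

$$|Q|\le C\alpha,\qquad|Q'|\le C\alpha\sqrt m\le C\alpha a.$$

Equation (2.2) now gives $y(1-Q)=Y+O(\alpha a)$. Thus $y\ge-a$ and $Y\le a$. Consequently $q'=YZ\le3am$ throughout. So $q\le3am$ and $\omega s\le2q\le6am$.

The only inequality of (8.2) that can fail at $T$ is therefore the upper bound on $y$. Hence $B(T)=a\frac{p-1}{3p+1}\in(0,\alpha)$.

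Since $|B'|=Z|Q|\le C\alpha m$, we have $|B|\le\sqrt m$ on an interval of length $c/(\alpha\sqrt m)$ ending at $T$. There the coefficient in (3.4) is at most $-m/2$. By Sturm comparison, $\chi$ has at least $c/\alpha-1$ zeros, with a smaller $c$. Lemma 2 completes the proof. ∎

### Proof of Theorem E(1)

By Proposition 7 it suffices to prove the statement on the index. Suppose it fails along a sequence $d\to\infty$. By Lemma 2, $\chi>0$ everywhere. Passing to a subsequence, $a/m\to\alpha<\frac14$. Theorem D gives $\alpha>0$.

**Step 1: $Q>0$ everywhere.** Suppose $Q$ first vanishes at $t_0$. Formula (3.3) with $h=Q$ gives $\int_{-\infty}^{t_0}\xi Y'\le0$. By Lemma 1(3), $Y'\le0$ after $t_0$. Then $Q/\chi$ is nonincreasing after $t_0$, so $v'\le0$ there. This contradicts $v\to\infty$.

In particular $v>m$ and $Z\le2(a+m)$. Let $T$ be the first time at which $Q=\frac12$. Let $T_1$ be the smaller of $T$ and the first time at which $B=-d^{3/4}$.

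**Step 2: bounds on $(-\infty,T_1]$.** Here $v\le d/2+o(d)$, $Y\ge0$ and $Y'\le3Y$. Moreover

$$Q'=(p+1)Y-a+B(1-Q)\ge2Y-a-d^{3/4}.$$

Suppose $Y\ge a/2+\delta d$ at some time, for a fixed $\delta>0$. Then $Y\ge a/2+\delta d/2$ on a preceding interval whose length depends only on $\delta$. For large $d$ this contradicts $0<Q\le\frac12$. Hence

$$Y\le a/2+o(d).\tag{8.3}$$

It follows that $q'=YZ\le(\alpha(1+\alpha)+o(1))m^2\le m^2/3$, and so $q\le m^2/3$. Since $v'>0$, we get $W\ge v(D-v)-q\ge m^2/2$. Thus $Z\ge m$.

**Step 3: $T_1=T$.** Otherwise $B(t_*)=0$ for some $t_*<T_1$. Put $Z_*=Z(t_*)$ and $\theta=\sqrt{Z_*}\,(t-t_*)$. Since $|B'|\le Z/2$ and $|Z'|\le Z$, the interval $|\theta|\le2$ lies before $T_1$. On it, the coefficient in (3.4) is at most

$$Z_*\Big(\frac{\theta^2}{16}-\frac34+o(1)\Big).$$

The test function $4-\theta^2$ has Rayleigh quotient at most $Z_*(\frac58+\frac1{28}-\frac34+o(1))<0$. This is impossible because (3.4) has a positive solution.

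**Step 4.** On $(-\infty,T]$ we have

$$v(D-v)\le W+q=\tfrac Z2(m+Y)+\kappa s^2.$$

With (8.3) and $D-v\ge d/2-o(d)$, this gives $v\le(1+o(1))(Z/2+2\kappa s^2/d)$. Using (2.2) and $Z\le2d$,

$$Y'\le(\alpha+o(1))\Big(\frac Z2+\frac{2\kappa s^2}d\Big)-\frac{4\kappa s^2}d\le(\alpha+o(1))\frac Z2.$$

So $F\le\alpha+o(1)<\frac14$, and

$$\mathcal M(\tfrac12-Q)=Z\big(\tfrac12(1-Q)-F\big)>0\quad\text{on }(-\infty,T].$$

By (3.3), the positive function $(\frac12-Q)/\chi$ is increasing on $(-\infty,T)$. This contradicts $Q(T)=\frac12$. ∎

## 9. Proof of Theorem E(2)

By Theorem A and Proposition 4, it suffices to exclude a sequence of solutions of (BN) that are not good, with $d\to\infty$ and $d/m\to n\in(\frac94,16]$.

While $\xi>0$, put $\tau=\xi'/\xi=B+\chi'/\chi$. Then

$$\tau'=\tau(B-\tau)-Z.$$

Since the solution is not good, $\tau\le B$. Therefore

$$\tau'\ge-Z\quad\text{as long as }\tau>0.\tag{9.1}$$

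**Initial bounds.** Fix $v_0\in(1,n/2)$ and $0<\delta<v_0(n-v_0)-(n-1)$. For large $d$, Lemma 6 applies with $\gamma=0$, $\beta\equiv v_0m$ and $S=\delta m^2/d$. Translate $t$ so that $s=S$ at $t=0$.

For $t\le0$ we get $W\le A$, $Z\le2D$, $v\le v_0m$ and $B\ge2cm$, for some small $c>0$ independent of $d$. The limit $\tau(-\infty)$ equals $d$ or $D-m-\nu$, so it is at least $a/2>cm$. At $\tau=cm$ we would have $\tau'\ge c^2m^2-2D>0$. Hence $\tau(0)\ge cm$.

**The limit system.** Put

$$z=\frac{D/2-v}m,\quad\hat W=\frac W{m^2},\quad\hat q=\frac q{m^2}=\delta e^{2t},\quad\hat\tau=\frac\tau m,\quad H=\frac{D^2}{4m^2}-\hat W-\hat q.$$

Then

$$z'=m(H-z^2),\qquad\hat W'=(2-D/m+2z)\hat W,\qquad\hat\tau'=m\hat\tau(B/m-\hat\tau)-2\hat W.$$

At $t=0$, the quantities $z$, $\hat\tau$ and $H$ lie between positive constants. As long as $H$ stays above a positive constant, $z$ and $\hat\tau$ remain between positive constants, $B/m=2z+O(1/m)$, and $H$ is uniformly Lipschitz. The first and third equations then force $z-\sqrt H\to0$ and $\hat\tau-2z\to0$, locally uniformly for $t>0$. This is the elementary case of Tikhonov's theorem.

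Along a subsequence we obtain limit functions, denoted by the same letters, with

$$z^2=\frac{n^2}4-\hat W-\hat q,\qquad\hat W'=(2-n+2z)\hat W.$$

They are defined on an interval $(0,T)$, with $z>0$ and $z(T)=0$. Here $T$ is finite because $\hat q$ grows without bound. Inequality (9.1) passes to the limit as

$$z'\ge-\hat W.\tag{9.2}$$

**The contradiction.** Let $N=\hat q-(\frac n2-1)\hat W$. This function is $C^1$ up to $T$, and

$$-zz'=z\hat W+N.$$

By (9.2), $N\le0$. If $N(T)<0$, then $z^2$ would be increasing near $T$, which is impossible. So $N(T)=0$. This gives $\hat W(T)=n/2$ and $N'(T)=(n-2)n^2/4$.

The positive function $k=z/(T-t)$ is bounded, by (9.2). However, as $t\uparrow T$,

$$(T-t)k'=k+\frac{(n-2)n^2/4+o(1)}k-\hat W\ge n\sqrt{n-2}-\frac n2+o(1).$$

The right side has a positive limit because $n>9/4$. Hence $k\to\infty$, a contradiction. ∎
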